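\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
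\DeclareMathOperator{\Tor}{Tor}

\title{Drinfeld's lemma and overconvergence for multivariate
$(\phi,\Gamma)$-modules with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/\Q_p$ be finite, and let $A$ be any ring complete for a finitely
generated ideal containing $p$. We show that \'etale $(\phi,\Gamma)$-modules
in $n$ variables with coefficients in $A$ form the same category over the
imperfect, the perfect, and the two overconvergent base rings. The case
$A=\Z_p$ is due to Carter--Kedlaya--Z\'abr\'adi, and the case where $n=1$ and
$A$ is topologically of finite type is due to Porat. In general these modules
do not come from representations of $G_K^n$. For noetherian $A$ we
nevertheless prove Drinfeld's lemma for them: each is assembled from $n$
univariate modules and a finite projective $A$-module with commuting actions
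of $n$ finite algebras. We deduce the existence of an Emerton--Gee stack for
$G_K^n$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$. Fontaine \cite{Fon}
classified the $\Z_p$-representations of the absolute Galois group $G_K$ by
\'etale $(\phi,\Gamma)$-modules, and Cherbonnier--Colmez \cite{CC} proved that
these modules are overconvergent. Now let $G_{K,\Delta}$ be a power of $G_K$,
indexed by a set $\Delta$ with $n$ elements. The corresponding results were
obtained by Z\'abr\'adi \cite{Zab} and Pal--Z\'abr\'adi \cite{PZ} for
$K=\Q_p$, and by Carter--Kedlaya--Z\'abr\'adi \cite{CKZ} for all $K$. The main
theorem of \cite{CKZ} identifies representations of $G_{K,\Delta}$ on finite
free $\Z_p$-modules with projective \'etale
$(\phi_\Delta,\Gamma_\Delta)$-modules over any one of four rings of series in
$n$ variables.

Here we replace $\Z_p$ in that theorem by a general ring of coefficients.
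Following Emerton--Gee \cite{EG}, we consider all families of \'etale modules.
These need not come from families of Galois representations; an example is the
rank one module with coefficients in $\F_p[t^{\pm1}]$ on whose basis vector
$\phi$ acts by $t$.

For families which do come from Galois representations, overconvergence
theorems were proved by Berger--Colmez \cite{BC} and Bellovin \cite{Bel} for
$n=1$, and by Poyeton--Vanni \cite{PV} for all $n$. For arbitrary families,
Porat \cite{Por} proved overconvergence when $n=1$ and the coefficient ring is
topologically of finite type over $\Z_p$, as conjectured by Emerton, Gee and
Hellmann. We know of no earlier treatment of arbitrary families for $n>1$.

\subsection{Main results}

A \emph{coefficient ring} is a commutative ring $A$ which is separated and
complete for the powers of a finitely generated ideal $I$ containing $p$. We
call it \emph{discrete} if $I$ is nilpotent. In Section~\ref{s:not} we attach
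to $A$ four rings, which for $A=\Z_p$ are those of \cite{CKZ}. \'Etale modules
over them are always finite projective, with a continuous action of
$\Gamma_\Delta$.

\begin{thm}[see Theorem~\ref{t:four}]\label{A}
For every coefficient ring $A$, base extension gives equivalences among the
categories of \'etale $(\phi_\Delta,\Gamma_\Delta)$-modules over
\[
\cO_{\Delta,A},\qquad \tO_{\Delta,A},\qquad
\cO^\dagger_{\Delta,A},\qquad \tO^\dagger_{\Delta,A}.
\]
\end{thm}

No finiteness condition is imposed on $A$, so this extends \cite{Por} even for
$n=1$. The other half of the theorem of \cite{CKZ} is a form of Drinfeld's
lemma: a module in $n$ variables amounts to $n$ commuting actions of $G_K$.
With coefficients it takes the following form.

\begin{thm}[see Theorem~\ref{t:drin}]\label{B}
Let $A$ be a noetherian coefficient ring. The \'etale
$(\phi_\Delta,\Gamma_\Delta)$-modules over $\cO_{\Delta,A}$ are exactly the
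modules
\[
D=(P_1\boxtimes\cdots\boxtimes P_n)\otimes_{E_1\otimes_A\cdots\otimes_AE_n}V .
\]
Here $V$ is a finite projective $A$-module with commuting actions of finite
associative $A$-algebras $E_1,\dots,E_n$, and $P_i$ is a univariate \'etale
$(\phi,\Gamma)$-module with coefficients in $E_i$. Given $D$, these data can
be chosen so that $\End(D)$ is the commutant of the $E_i$ in $\End_A(V)$.
\end{thm}

Applied to a direct sum, the last assertion describes all morphisms. When $D$
comes from a Galois representation $V$, one may take for $E_i$ the algebra
generated in $\End_A(V)$ by the $i$-th copy of $G_K$, and for $P_i$ the
$(\phi,\Gamma)$-module of $E_i$. Conversely, if $A/I$ is finite, Fontaine's
theorem turns each $P_i$ into a representation $U_i$ of $G_K$, and $D$ is the
module attached to $(\bigotimes U_i)\otimes_{\bigotimes E_i}V$. For $A=\Z_p$
this recovers the classification in \cite{CKZ}, apart from the fact that
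continuity is then automatic.

\begin{thm}[see Theorem~\ref{t:stack}]\label{C}
For each $d$ there is a noetherian formal algebraic stack $\cX_{\Delta,d}$
over $\Z_p$, with reduced substack of finite type over $\F_p$, whose points
over any noetherian coefficient ring $A$ are the \'etale
$(\phi_\Delta,\Gamma_\Delta)$-modules of rank $d$ over $\cO_{\Delta,A}$.
\end{thm}

We have not removed the noetherian hypothesis from Theorems~\ref{B}
and~\ref{C}.

\subsection{Homotopies and fiber functors}

The proofs in \cite{CKZ} trivialize a module modulo $p$ by enlarging $K$,
which is impossible in our setting. We use instead an explicit homotopy on the
Herr complex which divides pole orders by $p$. It yields overconvergence by
successive approximation, without passing through the perfect rings. It also
shows that the cohomology of a module in some of its variables is finitely
generated over the ring of the remaining ones.

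For Theorem~\ref{B} we need a substitute for the underlying module of a Galois
representation. We take $H^1$ of the twist by an irreducible representation of
large dimension. This functor is exact and faithful on modules with small
constituents, and it can be applied one variable at a time.

Several ingredients have classical sources. The inversion of $\gamma-1$ on
$\ker\psi$ comes from \cite{CC,Herr}. The lattices $D^+_\al$ are those of
Colmez \cite{Col}, used in several variables in \cite{Zab}. The finiteness
argument follows the pattern of \cite{Herr} and \cite[\S5.1]{EG}. Cohomology
of a twist was used as a fiber functor, for perverse sheaves on tori, by
Gabber--Loeser \cite{GL}. For Drinfeld's lemma as a K\"unneth formula for
categories, in the setting of Weil sheaves, see \cite{HRS}.

\section{Notation}\label{s:not}

\subsection{Rings with coefficients}

For $\al\in\Delta$, let $\Gamma_\al$ be a copy of
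$\Gal(K(\mu_{p^\infty})/K)\subseteq\Z_p^\times$, let $X_\al$ be a variable,
and put $q_\al=1+X_\al$. Put $\Gamma_\Delta=\prod\Gamma_\al$ and
$X_\Delta=\prod X_\al$. When $\al$ is fixed, we write
$\Delta'=\Delta\setminus\{\al\}$. We usually omit $A$ from the notation.

Suppose first that $A$ is discrete. Let $R$ and $\widetilde R$ be the
completions of $A[q_\al:\al\in\Delta]$ and
$A[q_\al^{1/p^\infty}:\al\in\Delta]$ at the ideal $(X_\al)_{\al\in\Delta}$.
Put
\[
\cL_\Delta=R[X_\Delta^{-1}],\qquad \tL_\Delta=\widetilde R[X_\Delta^{-1}].
\]
An element of $\tL_\Delta$ is uniquely a series $f=\sum a_{t,i}q^tX^i$. Here
$i\in\Z^\Delta$ is bounded below, $t\in(\Z[1/p]\cap[0,1))^\Delta$, and
finitely many $t$ occur for each $i$. Let $v_\al(f)$ be the least $i_\al$
which occurs.

For general $A$, define $\cL_\Delta$ and $\tL_\Delta$ as inverse limits over
the $A/I^m$. The subrings $\cL_\Delta^\dagger$ and $\tL_\Delta^\dagger$
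consist of those $f$ for which there is a $C$ with
$v_\al(f\bmod I^m)\ge-Cm$ for all $\al$ and all $m\geq 1$.

The operators $\phi_\al$ and $\gamma\in\Gamma_\al$ send $q_\al^t$ to
$q_\al^{pt}$ and $q_\al^{\gamma t}$, and fix $A$ and the other variables. On
$\cL_\Delta$ put $\psi_\al(\sum_{j=0}^{p-1}q_\al^j\phi_\al(f_j))=f_0$. When
working over $\tL_\Delta$, we let $\psi_\al$ denote $\phi_\al^{-1}$ instead.
Put $\phi=\prod\phi_\al$, $\psi=\prod\psi_\al$, and
$\phi^{\bk}=\prod\phi_\al^{k_\al}$ for $\bk\in\N^\Delta$.

The integral overconvergent ring $\mathbf A_K^\dagger$ of \cite{CC} is finite
\'etale over $\mathbf A_{\Q_p}^\dagger=\cL^\dagger_{\{\al\},\Z_p}$. Making
this base extension once in each variable, we obtain from the four rings above
the rings $\cO_\Delta$, $\tO_\Delta$, $\cO^\dagger_\Delta$,
$\tO^\dagger_\Delta$. Nothing below would change if $K$ depended on $\al$.

\begin{lem}\label{l:nak}
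Let $\mathfrak a\subseteq\cL_\Delta$ be an ideal with
$\mathfrak a=\phi(\mathfrak a)\cL_\Delta$. If the coefficients of its elements
generate the unit ideal of $A$, then $\mathfrak a=\cL_\Delta$.
\end{lem}
\begin{proof}
We may reduce modulo $I$, so that $\phi(X^i)=X^{pi}$. Some $f\in\mathfrak a$
has constant term $1$. The operator $\kappa(\sum a_iX^i)=\sum a_{pi}X^i$
satisfies $\kappa(g\phi(h))=\kappa(g)h$, so it preserves $\mathfrak a$. For
large $k$, the element $\kappa^k(f)$ lies in $R$ and has constant term $1$,
so it is a unit.
\end{proof}

Suppose that $A$ is noetherian and $Z$ is a finitely generated
$\cL_\Delta$-module with $\phi^*Z\simeq Z$. The lemma applies to the Fitting
ideals of $Z$. Hence $Z$ is projective if $A$ is a field, and $Z=0$ if
$Z=\m Z$ for every maximal ideal $\m$ of $A$.

\subsection{\'Etale modules}

An \emph{\'etale $\phi_\Delta$-module} over one of our rings is a finite
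projective module $D$ with commuting semilinear actions of the $\phi_\al$,
whose linearizations are bijective. We write $D_{A'}$ for its base change
along $A\to A'$. Modulo $I$, inspection of the exponents shows that the
$\phi_\Delta$-invariants of each ring are $A/I$. So the rank of $D$ is locally
constant on $\operatorname{Spec}A/I$, and we may always assume it constant.

We take coordinates over the corresponding ring of type $\cL$. Thus $D$ is the
image of an idempotent matrix $e$, with columns $e_l$. A semilinear operator
$\sigma$ acts by $x\mapsto G_\sigma\sigma(x)$, where
$G_\sigma=eG_\sigma\sigma(e)$, and we let $G'_\sigma=\sigma(e)G'_\sigma e$ be
the matrix of the inverse of its linearization. The operator $\psi_\al$ on $D$
is $x\mapsto\psi_\al(G'_{\phi_\al}x)$. For discrete $A$, extend $v_\al$ to
vectors and matrices by taking minima, and put
\[
D[M]=\sum_{\al\in\Delta}\{x\in D:v_\al(x)\ge M\}.
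\]

\begin{defn}
An \emph{\'etale $(\phi_\Delta,\Gamma_\Delta)$-module}, or simply an
\emph{\'etale module}, is an \'etale $\phi_\Delta$-module $D$ with a commuting
semilinear action of $\Gamma_\Delta$ which is continuous in the following
sense. For all $\al,m,M$ and $x\in D_{A/I^m}$, we have
$\gamma x-x\in D_{A/I^m}[M]$ for all $\gamma\in\Gamma_\al$ close enough to
$1$.
\end{defn}

This condition can be tested on generators, and it is implied by continuity
for the weak topology.

\begin{rmk}\label{r:K}
An \'etale module over $\cO_\Delta$ is the same as an \'etale module over
$\cL_\Delta$ with an equivariant action of the finite \'etale algebra
$\cO_\Delta$, which is itself an \'etale module. The same holds for the other
three rings. So it suffices to prove Theorem~\ref{A} for the rings of type
$\cL$. Over these rings we allow $\Gamma_\al$ to be any open subgroup of
$\Z_p^\times$.
\end{rmk}

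Fix $a\ge2$ with $1+p^a\Z_p\subseteq\Gamma_\al$, and let $\gamma_\al$ be a
topological generator of this subgroup. For $S\subseteq\Delta$ put
$\Sigma_S=\{\phi_\al,\gamma_\al:\al\in S\}$. The \emph{partial Herr complex}
$C_S(D)$ is the Koszul complex of the operators $\sigma-1$ for
$\sigma\in\Sigma_S$, and $H^j_S(D)$ is its cohomology. In subscripts we
abbreviate $\{\al\}$ to $\al$.

\section{A homotopy on the Herr complex}\label{s:hom}

In this section $A$ is discrete. The letter $c$ denotes a positive constant
depending only on the module and its coordinates, which may change from line
to line.

\begin{lem}\label{l:est}
Let $D$ be an \'etale $\phi_\Delta$-module over $\cL_\Delta$ or $\tL_\Delta$.
There is a constant $c$ with the following properties, for all nonzero
$x\in D$.
\begin{enumerate}
\item[(a)] For $k\ge0$, we have $|p^{-k}v_\al(\phi_\al^kx)-v_\al(x)|\le c$ and
$v_\al(\psi_\al^kx)\ge p^{-k}v_\al(x)-c$.
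\item[(b)] If an additive map $T\colon D\to D$ commutes with $\phi_\al$ and
lowers $v_\al$ by a bounded amount, then it lowers $v_\al$ by at most $c$.
\item[(c)] For $\bk\in\N^\Delta$, we have
$v_\al(\phi^{\bk}x)\ge p^{k_\al}(v_\al(x)-c)$.
\end{enumerate}
\end{lem}
\begin{proof}
As $p$ is nilpotent, $\phi_\al(X_\al^M)=X_\al^{pM}$ when $M$ is a large power
of $p$. Hence $v_\al(\phi_\al x)\ge pv_\al(x)-c$ and
$v_\al(\psi_\al x)\ge v_\al(x)/p-c$. Iterating and using
$\psi_\al\phi_\al=1$ gives (a). If $T$ lowers $v_\al$ by at most $c_T$, then
\[
v_\al(Tx)\ge p^{-k}v_\al(T\phi_\al^kx)-c\ge v_\al(x)-2c-p^{-k}c_T .
\]
Letting $k\to\infty$ gives (b). Part (c) follows from (a) and (b).
\end{proof}

Part (b) bounds uniformly all composites of elements of $\Gamma_\Delta$, of
$\phi_\be$ and $\psi_\be$ for $\be\ne\al$, and of multiplications by elements
of $\cL_{\Delta'}$. For the rest of the section, $D$ is an \'etale module over
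$\cL_\Delta$.

\begin{lem}\label{l:cont}
Given $M\geq1$, every $\gamma\in\Gamma_\al$ close enough to $1$ satisfies
$v_\al(\gamma x-x)\ge v_\al(x)+M$ for all $x\in D$.
\end{lem}
\begin{proof}
This holds on the ring, because $\gamma(X_\al)/X_\al\to1$ in the $X_\al$-adic
topology. If $x$ has coordinates $f_l$, then
\begin{equation}\label{e:leib}
\gamma x-x=\sum_l(\gamma f_l-f_l)\gamma e_l+\sum_lf_l(\gamma e_l-e_l).
\end{equation}
So it suffices to prove that $v_\al(\gamma e_l-e_l)\to\infty$.

Let $\phi'$ and $\psi'$ be the products of the $\phi_\be$ and of the
$\psi_\be$ over $\Delta'$. For each $k$ write $e_l=\sum_jq^j\phi'^k(x_j)$,
where $j\in[0,p^k)^{\Delta'}$ and $x_j=\psi'^k(q^{-j}e_l)$. By
Lemma~\ref{l:est}, all $v_\be(x_j)$ are bounded below independently of $j$ and
$k$. By \eqref{e:leib} and continuity, $\gamma x_j-x_j\in D[M+c]$ for $\gamma$
in a neighborhood of $1$ independent of $j$ and $k$. Lemma~\ref{l:est}(c) then
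gives
\[
\gamma e_l-e_l\in\{v_\al\ge M\}+\sum_{\be\ne\al}\{v_\be\ge p^k\}
\]
for every $k$. Thus no monomial with $i_\al<M$ occurs in $\gamma e_l-e_l$.
\end{proof}

\begin{lem}\label{l:theta}
The operator $\gamma_\al-1$ is bijective on $D^{\psi_\al=0}$, and its inverse
lowers each $v_\be$, $\be\in\Delta$, by a bounded amount.
\end{lem}
\begin{proof}
We may replace $\gamma_\al$ by a power $\gamma=1+p^bu$, with
$u\in\Z_p^\times$, such that $\gamma-1$ raises $v_\al$ by at least $2$. We
have $D^{\psi_\al=0}=\bigoplus q_\al^j\phi_\al^b(D)$, over $0<j<p^b$ prime to
$p$, and
\[
(\gamma-1)\bigl(q_\al^j\phi_\al^b(y)\bigr)
=q_\al^j\phi_\al^b\bigl((q_\al^{ju}-1)(1+T)y\bigr),\qquad
T=\frac{q_\al^{ju}}{q_\al^{ju}-1}(\gamma-1).
\]
Since $q_\al^{ju}-1$ is $X_\al$ times a unit of $R$, the operator $T$ raises
$v_\al$ by at least $1$. Its powers lower the other $v_\be$ by at most $c$, by
Lemma~\ref{l:est}(b). So the geometric series inverts $1+T$, and
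Lemma~\ref{l:est}(a) gives the bounds.
\end{proof}

A cochain in $C_S(D)$ is a family $x=(x_J)$ indexed by subsets
$J\subseteq\Sigma_S$. Put $w_J(0)=-\infty$. For $f\ne0$, let $w_J(f)$ be the
maximum of $0$ and the numbers
\[
-v_\al(f)/p\quad(\al\in S,\ \phi_\al\in J),\qquad
-v_\al(f)\quad(\al\in S,\ \phi_\al\notin J).
\]
Put $w(x)=\max_Jw_J(x_J)$.

\begin{prop}\label{p:hom}
For every cochain $x\in C_S(D)$ there is a cochain $y$ with
\[
w(x-dy)\le\max(w(dx),0)+c .
\]
\end{prop}
\begin{proof}
Fix $\al\in S$ and drop it from the notation for the moment. The complex
$C_\al(D)$ is $D\to D^2\to D$, with $du=((\phi-1)u,(\gamma-1)u)$ and
$d(x,y)=(\phi-1)y-(\gamma-1)x$. Put $\theta=(\gamma-1)^{-1}(1-\phi\psi)$, and
define
\begin{gather*}
\pi^0=\psi,\qquad \pi^1(x,y)=(\psi x-\theta y,\psi y),\qquad \pi^2=\psi,\\
h^1(x,y)=\psi x,\qquad h^2(z)=(-\theta z,\psi z).
\end{gather*}
The identities $\psi\phi=1$, $\theta\phi=0$ and
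$\theta(\gamma-1)=(\gamma-1)\theta=1-\phi\psi$ give $1-\pi=dh+hd$.

These maps commute with the operators in the other variables. With the usual
signs they define maps $\pi_\al,h_\al$ on $C_S(D)$ satisfying the same
identity. By Lemmas~\ref{l:est} and~\ref{l:theta}, both increase each of the
weighted pole orders in the definition of $w$ by at most a constant. Moreover,
$\pi_\al$ divides the one indexed by $\al$ by $p$, up to a constant. Order $S$
and put $\pi=\prod_\al\pi_\al$ and $h=\sum_\al h_\al\prod_{\be<\al}\pi_\be$.
Then
\[
1-\pi=dh+hd,\qquad w(hx)\le w(x)+c,\qquad w(\pi x)\le w(x)/p+c .
\]
With $h_k=h(1+\pi+\dots+\pi^{k-1})$ we have $x-dh_kx=h_kdx+\pi^kx$. Take
$y=h_kx$ for large $k$.
\end{proof}

\section{Descent to overconvergent series}

In this section $A$ is any coefficient ring, and we prove that every \'etale
module over $\cL_\Delta$ descends uniquely to $\cL^\dagger_\Delta$.

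\subsection{Norms and full faithfulness}

Take $S=\Delta$ in the definition of $w_J$. For a parameter $C\ge1$ put
\[
\|f\|_J=\sup_{m\ge0}\bigl(w_J(f\bmod I^{m+1})-Cm\bigr),\qquad
\|f\|=\|f\|_\emptyset .
\]
Thus $\|f\|_J\le b$ if and only if $f=\sum f_m$, where $f_m$ has coefficients
in $I^m$ and $w_J(f_m)\le b+Cm$. It follows that
$\|fg\|_J\le\|f\|_J+\|g\|_J$. Enlarging $J$ does not increase $\|f\|_J$, and
$f$ is overconvergent if and only if $\|f\|<\infty$ for some $C$. We also have
\begin{equation}\label{e:norm}
\|\sigma f\|_{J\cup\{\sigma\}}\le\|f\|_J\quad(\sigma\in\Sigma_\Delta\setminus J),
\qquad \|\psi f\|\le\|f\|/p+1 .
\end{equation}
The first inequality is clear for $\gamma_\al$. For $\phi_\al$, expand
$\phi_\al(X_\al)^{-j}=X_\al^{-pj}(1+pg)^{-j}$, where $g$ is a polynomial in
$X_\al^{-1}$ of degree $p-1$. For the second, the congruence
$X_\Delta^p\equiv\phi(X_\Delta)\pmod p$ gives
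$X_\Delta^{-pj}=\sum_kp^kg_k\phi(X_\Delta)^{-j-k}$ with polynomials $g_k$.
Taking $j=\lceil(\|f\|+Cm)/p\rceil$, we get
$\|\psi f_m\|\le j-Cm\le\|f\|/p+1$.

If an overconvergent matrix $\delta$ has coefficients in $I$, then
$\|\delta\|\le0$ for large $C$. So every power series in $\delta$ over $\Z$ is
overconvergent. Consequently the kernel of
$\cL^\dagger_\Delta\to\cL_{\Delta,A/I}$ lies in the Jacobson radical, and
idempotent matrices lift along this map.

\begin{lem}\label{l:ff}
Base extension of \'etale $\phi_\Delta$-modules from $\cL_\Delta^\dagger$ to
$\cL_\Delta$, and from $\tL_\Delta^\dagger$ to $\tL_\Delta$, is fully
faithful.
\end{lem}
\begin{proof}
Using internal Homs, it suffices to show that a $\phi$-invariant vector $x$ in
the base extension is overconvergent. It satisfies $x=\psi(G'_\phi x)$. Choose
$C$ with $\|G'_\phi\|<\infty$. Modulo each $I^m$ the norm of $x$ is finite,
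and \eqref{e:norm} gives $\|x\|\le(\|G'_\phi\|+\|x\|)/p+1$. This bounds it
independently of $m$.
\end{proof}

\subsection{Essential surjectivity}

\begin{thm}\label{t:oc}
Base extension of \'etale modules from $\cL^\dagger_\Delta$ to $\cL_\Delta$ is
an equivalence of categories.
\end{thm}
\begin{proof}
Let $D$ be an \'etale module over $\cL_\Delta$. Lifting an idempotent, we may
identify $D$ with the image of an overconvergent idempotent $e$. Fix $C$ with
$\|e\|<\infty$. We will change this identification until $G_\sigma$ is
overconvergent for all $\sigma\in\Sigma_\Delta$.

Let $N$ be the base change of the internal endomorphism module of $D_{A/I}$ to
the discrete ring $\bigoplus_mI^m/I^{m+1}$. The matrices $x=exe$ with
coefficients in $I^m/I^{m+1}$ form a summand $N_m$ of $N$. Projection onto
$N_m$ commutes with $\Sigma_\Delta$ and does not increase $w$. So
Proposition~\ref{p:hom} holds for all the $N_m$ with the same constant. Below,
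$c$ depends only on this constant, on $e$, and on the matrices
$G_\sigma,G'_\sigma$ modulo $I$. These will not change.

Choose $Y_{\sigma,0}=eY_{\sigma,0}\sigma(e)$ of finite norm and congruent to
$G_\sigma$ modulo $I$. Let $b$ exceed all $\|Y_{\sigma,0}\|_{\{\sigma\}}$ and
the constants $c$ below. For $j\ge1$ we construct
$Y_{\sigma,j}=eY_{\sigma,j}\sigma(e)$, with coefficients in $I^j$, such that
\[
\|Y_{\sigma,j}\|_{\{\sigma\}}\le(4j-1)b .
\]
Suppose that this has been done for $j<m$, and that $G_\sigma$ is congruent to
$H_\sigma=\sum_{j<m}Y_{\sigma,j}$ modulo $I^m$. Define a $1$-cochain $x$ in
$C_\Delta(N_m)$ by $H_\sigma\equiv(1-x_\sigma)G_\sigma$ modulo $I^{m+1}$.
Since $\sigma$ and $\tau$ commute on $D$,
\[
H_\sigma\sigma(H_\tau)-H_\tau\tau(H_\sigma)\equiv
-\bigl((\sigma-1)x_\tau-(\tau-1)x_\sigma\bigr)G_{\sigma\tau}
\pmod{I^{m+1}} .
\]
Expand the left side into terms $Y_{\sigma,i}\sigma(Y_{\tau,j})$ and
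$Y_{\tau,i}\tau(Y_{\sigma,j})$. Only those with $i,j<m$ and $i+j\le m$
contribute. By \eqref{e:norm}, each of these has
$\|\cdot\|_{\{\sigma,\tau\}}\le(4m-2)b$. Hence $w(dx)\le(4m-2)b+Cm+c$.

By Proposition~\ref{p:hom} there is $y\in N_m$ with
$w(x-dy)\le(4m-2)b+Cm+c$. Change the identification by an automorphism
congruent to $e+y$ modulo $I^{m+1}$. This replaces $x$ by $x-dy$. Now lift
$x_\sigma G_\sigma$, monomial by monomial, to a matrix $Z_\sigma$ with
coefficients in $I^m$, and put $Y_{\sigma,m}=eZ_\sigma\sigma(e)$. Its norm is
at most $(4m-2)b+c\le(4m-1)b$, and $G_\sigma\equiv H_\sigma+Y_{\sigma,m}$
modulo $I^{m+1}$. This completes the induction.

The product of the automorphisms converges. In the limit,
$G_\sigma=\sum_jY_{\sigma,j}$ has pole order $O(m)$ modulo $I^m$. So the image
$D^\dagger$ of $e$ over $\cL^\dagger_\Delta$ is stable under $\phi_\Delta$,
and it is \'etale because its reduction is. By Lemma~\ref{l:ff}, the
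isomorphisms $\gamma^*D\to D$ descend to $D^\dagger$ for all
$\gamma\in\Gamma_\Delta$, and the functor is fully faithful.
\end{proof}

\section{Descent from the perfect rings}

We now complete the proof of Theorem~\ref{A}. For $n>1$, a series such as
$\sum_kq_1^{1/p^k}X_2^k$ cannot be approximated $X_\Delta$-adically by series
with bounded denominators in their exponents. So the univariate approximation
argument does not apply directly, and we use all of the partial Frobenius maps
to construct a descent datum.

Let $A$ be discrete and put $\Lambda=(\Z[1/p]/\Z)^\Delta$. Let $A'$ be the
group ring $A[\Lambda]$ or $A[\Lambda^2]$. In this section, $\phi_\al$ acts on
$\tL_{\Delta,A'}$ as usual on the variables, and on $A'$ through
multiplication by $p$ on the $\al$-components of $\Lambda$.

\begin{lem}\label{l:rigid}
Let $N$ be a finite projective $\tL_{\Delta,A'}$-module with commuting
semilinear actions of the $\phi_\al$, satisfying the estimate of
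Lemma~\ref{l:est}(c). Then the augmentation $A'\to A$ induces a bijection
$N^{\phi_\Delta}\to(N_A)^{\phi_\Delta}$.
\end{lem}
\begin{proof}
Put $N_+=N[c+1]$, so that
$\phi^{\bk}N_+\subseteq\sum_\al\{v_\al\ge p^{k_\al}\}$. Let $z$ lie in the
kernel of $N\to N_A$. Only finitely many monomials of $z$ have all $i_\al$
below a given bound. Their coefficients lie in the augmentation ideal, on
which $\phi$ is locally nilpotent. So $z$ is the sum of an element of $N_+$
and an element killed by a power of $\phi$. Hence $\phi^mz\in N[p^m]$ for
large $m$, which proves injectivity.

Now lift an invariant element of $N_A$ to $x\in N$. After replacing $x$ by
$\phi^mx$, we have $(\phi_\al-1)x\in N_+$ for all $\al$. Telescoping gives
\begin{equation}\label{e:tele}
\phi^{\mathbf l}x-\phi^{\bk}x\in\sum_\al\{v_\al\ge p^{k_\al}\}
\qquad(\mathbf l\ge\bk).
\end{equation}
So the coefficient of each $X^i$ in $\phi^mx$ is eventually constant. Let
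$x_\infty$ be the limiting formal series. To bound its poles, fix $\al$ and
use \eqref{e:tele} with $k_\al=0$ and all other $k_\be$ large. Any given
coefficient of $x_\infty$ with $i_\al\le0$ then agrees with that of
$\phi^{\bk}x$, and $v_\al(\phi^{\bk}x)\ge v_\al(x)-c$. Thus $x_\infty$ has
entries in $\tL_{\Delta,A'}$.

On the ambient free module, the idempotent defining $N$, the augmentation, and
the $\phi_\al$ are continuous for the Hausdorff topology given by the
subgroups $\sum_\al\{v_\al\ge M\}$. So $x_\infty$ is the required invariant
lift.
\end{proof}

\begin{thm}\label{t:perf}
For every coefficient ring $A$, base extension of \'etale
$\phi_\Delta$-modules from $\cL_\Delta$ to $\tL_\Delta$ is an equivalence of
categories.
\end{thm}
\begin{proof}
By taking inverse limits, we may assume that $A$ is discrete. The ring
homomorphism $\rho\colon\tL_{\Delta,A}\to\tL_{\Delta,A[\Lambda]}$ given by
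$q^tX^i\mapsto[t]q^tX^i$ commutes with the $\phi_\al$ and preserves the
$v_\al$. Its fixed ring is $\cL_\Delta$.

Let $\tD$ be an \'etale $\phi_\Delta$-module of rank $d$ over $\tL_\Delta$.
The estimate of Lemma~\ref{l:est}(c) amounts to a bound
$v_\al\ge-cp^{k_\al}$ on the matrix of $\phi^{\bk}$. So
$\Hom(\rho^*\tD,\tD_{A[\Lambda]})$ inherits it from $\tD$ and its dual. By
Lemma~\ref{l:rigid}, the identity of $\tD$ has a unique $\rho$-semilinear,
$\phi_\Delta$-equivariant lift
\[
\rho_D\colon\tD\to\tD_{A[\Lambda]},\qquad x\mapsto\sum_t[t]\tau_t(x).
\]
Let $D$ be the $\cL_\Delta$-module of those $x$ with $\rho_D(x)=x$. Uniqueness
over $A[\Lambda^2]$ shows that $\tau_{t'}\tau_t=\delta_{t,t'}\tau_t$, so
$\tau_t(\tD)\subseteq q^tD$. Also $x=\sum_t\tau_t(x)$, the sum having bounded
poles and converging coefficientwise. For $x\in D$ we have
$x=\sum_{\phi_\al t=0}\phi_\al\tau_t(\phi_\al^{-1}x)$, so $\phi_\al(D)$
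generates $D$.

Define $D^*\subseteq\tD^\vee$ in the same way. By uniqueness the lifts respect
the duality pairing, so $\langle D,D^*\rangle\subseteq\cL_\Delta$. Let
$\mathfrak a\subseteq\cL_\Delta$ be the ideal generated by the $d\times d$
determinants $\det\langle x_i,y_j\rangle$, with $x_i\in D$ and $y_j\in D^*$.
Then $\mathfrak a=\phi(\mathfrak a)\cL_\Delta$. Suppose that all coefficients
of elements of $\mathfrak a$ lay in a proper ideal of $A$. By the expansions
$x=\sum\tau_t(x)$, the same would hold for the determinants formed from $\tD$
and $\tD^\vee$, which generate the unit ideal. So $\mathfrak a=\cL_\Delta$ by
Lemma~\ref{l:nak}.

It follows that $D$ generates $\tD$ and $D^*$ generates $\tD^\vee$. Hence
there is an identity $x=\sum_lf_l\langle x,y_l\rangle x_l$ on $\tD$, with
finitely many $f_l\in\tL_\Delta$, $x_l\in D$ and $y_l\in D^*$. For $x\in D$,
applying $\tau_0$ lets us replace each $f_l$ by its component in $\cL_\Delta$.
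This is a dual basis for $D$. So $D$ is finite projective and \'etale, and
$D\otimes\tL_\Delta=\tD$.

By uniqueness, $\tD\mapsto D$ is a functor. If $\tD=D_0\otimes\tL_\Delta$,
then $\rho_D=1\otimes\rho$, so $D=D_0$.
\end{proof}

\begin{thm}\label{t:four}
For every coefficient ring $A$, the base extension functors among \'etale
modules over $\cO^\dagger_\Delta$, $\cO_\Delta$, $\tO^\dagger_\Delta$ and
$\tO_\Delta$ are equivalences.
\end{thm}
\begin{proof}
By Remark~\ref{r:K} we may work with the rings of type $\cL$.
Theorem~\ref{t:perf} transports actions of $\Gamma_\Delta$, and it preserves
continuity, which is tested on generators. With Theorem~\ref{t:oc}, this shows
that base extension from $\cL_\Delta^\dagger$ to $\tL_\Delta$ is an
equivalence. It factors through $\tL_\Delta^\dagger$, and the second step is
fully faithful by Lemma~\ref{l:ff}.
\end{proof}

\section{Partial cohomology}

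From now on all coefficient rings are noetherian. We prove that partial Herr
complexes are perfect, and use them to construct fiber functors.

A \emph{coherent} module is defined like an \'etale module, but is only
required to be finitely generated. Continuity then means that, modulo each
$I^m$, each $\Gamma_\al$ acts continuously for the $X_\al$-adic topology. This
is the topology defined by any finitely generated spanning module over the
noetherian ring $\{v_\al\ge0\}$. The condition passes to subquotients by
Artin--Rees, and for projective modules it agrees with the earlier one by
Lemma~\ref{l:cont}. As the $\phi_\al$ are flat, coherent modules form an
abelian category.

If $E$ is a finite associative $A$-algebra, a univariate \'etale module
\emph{with coefficients in $E$} is a coherent module over $\cO_\al$ with a
right action of $E$ making it finite projective over $\cO_\al\otimes_AE$. For
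$n=1$, the proofs in Section~\ref{s:hom} and of the next proposition do not
use commutativity of the coefficients, so they apply with $E$ in place of $A$.

\subsection{Finiteness and base change}

\begin{prop}\label{p:fin}
Let $D$ be an \'etale module over $\cL_\Delta$. Then $C_S(D)$ is a perfect
complex over $\cL_{\Delta\setminus S}$, of Tor-amplitude in $[0,2|S|]$. Each
$H^j_S(D)$ is a coherent module in the variables $\Delta\setminus S$.
\end{prop}
\begin{proof}
First let $A$ be discrete. Put
\[
D^+_\al=\{x\in D: v_\al(\phi_\al^kx)\to\infty\}.
\]
By Lemma~\ref{l:est}, this $R$-module lies between $\{v_\al>c\}$ and
$\{v_\al\ge-c\}$. It is stable under $\phi_\Delta$, $\Gamma_\Delta$,
$\cL_{\Delta'}$, and the $\psi_\be$ for $\be\ne\al$.

The operator $1-\phi_\al$ is bijective on every $\phi_\al$-stable
$R$-submodule of $D_\al^+$. Indeed, the $\phi_\al^kx$ have bounded poles, so
they span a finitely generated $R$-module, in which $\sum_k\phi_\al^kx$
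converges. Now $D^+=\sum_{\al\in S}D^+_\al$ has a filtration with quotients
$D_\al^+/(D^+_\al\cap\sum_{\be<\al}D_\be^+)$. Hence $C_S(D^+)$ is acyclic.

By Proposition~\ref{p:hom}, every cohomology class is represented by a cocycle
with $v_\al\ge-c$ for all $\al\in S$. Modulo $D^+$, the components of such
cocycles lie in the $\cL_{\Delta\setminus S}$-span of finitely many elements
$X^ie_l$. So $H^j_S(D)$ is finitely generated. The terms of the complex are
flat over $\cL_{\Delta\setminus S}$, so it is perfect with the stated
amplitude.

Let $\be\notin S$. The linearization of $\phi_\be$ on cohomology is bijective
by flatness. If $z$ is a cocycle and $\gamma\to1$ in $\Gamma_\be$, then
$v_\be(\gamma z-z)\to\infty$, while the $v_\al(\gamma z-z)$ for $\al\in S$
remain above a fixed bound. As before, the cocycles satisfying this bound and
$v_\be\ge0$ have finitely generated image over $\{v_\be\ge0\}$ in cohomology.
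This proves continuity.

For general $A$, the terms are flat and $I$-adically complete, so the complex
is perfect because its reduction is. By Artin--Rees, $H^j_S(D)/I^m$ is a
subquotient of $H^j_S(D/I^{m'})$ for large $m'$, which gives continuity.
\end{proof}

\begin{lem}\label{l:bc}
Let $A$ be discrete.
\begin{enumerate}
\item[(a)] Let $D$ be \'etale over $\cL_\Delta$. View
$\widehat D=D\otimes_{\cL_\Delta}\cL_{\Delta'}(\!(X_\al)\!)$ as a univariate
\'etale module with coefficients in the discrete ring $\cL_{\Delta'}$. Then
$C_\al(D)\to C_\al(\widehat D)$ is a quasi-isomorphism.
\item[(b)] Let $P$ be a univariate \'etale module with coefficients in $E$,
and let $Z$ be a left $E$-module. Then
$C_\al(P)\otimes_EZ\to C_\al(P\otimes_{E(\!(X_\al)\!)}Z(\!(X_\al)\!))$ is a
quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to compare the two-term complexes of $\phi_\al-1$. Extend
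$\phi_\al$ to the ambient free module $U$ by the same matrix. It is zero on
the complementary summand, which therefore contributes an acyclic complex. For
large $M$, the operator $\phi_\al$ raises $v_\al$ on $U_M=\{v_\al\ge M\}$. So
$\phi_\al-1$ is bijective on $U_M$, using Lemma~\ref{l:est}(b) for
convergence. It is then bijective on $U_M\otimes_EZ$ in (b). The same argument
applies to the analogue of $U_M$ in each target. Finally, $U/U_M$ is a direct
sum indexed by the powers $X_\al^i$ with $i<M$, and the two sides agree on
these quotients.
\end{proof}

\subsection{Fiber functors}

We use the following result of Emerton--Gee
\cite[Theorem~1.2.1 and \S3.2]{EG}. They work with the cyclotomic
$\Z_p$-extension, which gives the same stack by Galois descent.

\begin{thm}[Emerton--Gee]\label{t:EG}
Univariate \'etale modules of rank $d$ form a limit preserving noetherian
formal algebraic stack over $\Z_p$, whose reduced substack is of finite type
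over $\F_p$.
\end{thm}

Put $F=\Q_p(\mu_{p^a})$, so that $\Gamma_F=1+p^a\Z_p$. For $s\ge1$, the group
$G_F$ has a tame quotient $\F_{p^s}^\times\rtimes\Gal(\F_{p^s}/\F_p)$, through
which it acts on $W_s=W(\F_{p^s})$. The reduction of $W_s$ is absolutely
irreducible of dimension $s$. Let $\DD(W_s)$ be its $(\phi,\Gamma_F)$-module
in the variable $X_\al$. For an $\cL_\al$-module $N$ with commuting semilinear
actions of $\phi_\al$ and $\gamma_\al$, put
\[
h_\al^i(N)=H^i_\al(N\otimes\DD(W_s)),\qquad \omega_\al(N)=h^1_\al(N).
\]

\begin{lem}\label{l:euler}
Let $k$ be a field of characteristic $p$, and let $M$ be an \'etale
$(\phi,\Gamma_F)$-module of rank $r$ over $k(\!(X_\al)\!)$. Then
$\sum(-1)^i\dim h_\al^i(M)=-rs[F:\Q_p]$. If $r<s$, then
$h_\al^0(M)=h_\al^2(M)=0$.
\end{lem}
\begin{proof}
If $k$ is finite, then $M$ corresponds to an $r$-dimensional representation
$U$ of $G_F$ \cite{Fon}, and $h_\al^i(M)=H^i(G_F,U\otimes W_s)$ \cite{Herr}.
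The claims follow from Tate's Euler characteristic formula, Tate duality, and
the irreducibility of $W_s\otimes k$. In general, $M$ descends to a finitely
generated subring of $k$ by Theorem~\ref{t:EG}. Over that ring the complex is
perfect and commutes with base change, by Proposition~\ref{p:fin} and
Lemma~\ref{l:bc}(b). The claims hold at its closed points, hence at all
points.
\end{proof}

\begin{cor}\label{c:omega}
Let $D$ be an \'etale module over $\cO_\Delta$, of rank $r<s$ over
$\cL_\Delta$. Then $h^0_\al(D)=h^2_\al(D)=0$, and $\omega_\al D$ is an \'etale
module over $\cO_{\Delta'}$, of rank $rs[F:\Q_p]$ over $\cL_{\Delta'}$. The
formation of the $h^i_\al(D)$ commutes with tensoring by $A$-modules, and with
base change to discrete coefficient rings.
\end{cor}
\begin{proof}
By Lemmas~\ref{l:bc} and~\ref{l:euler}, the fibers of the perfect complex
$C_\al(D\otimes\DD(W_s))$ at the maximal ideals of $\cL_{\Delta'}$ lie in
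degree $1$. So it is a finite projective module placed in degree $1$. The last
assertion follows from flatness of its terms and Lemma~\ref{l:bc}.
\end{proof}

Now let $A$ be an artinian local ring with residue field $k$. Call a
$(\phi_\al,\gamma_\al)$-module over $\cL_\al$ \emph{small} if it has a finite
filtration whose quotients are \'etale $(\phi,\Gamma_F)$-modules of rank less
than $s$ over $k(\!(X_\al)\!)$. Small modules form an abelian category. By
Lemma~\ref{l:euler}, $h^0_\al$ and $h^2_\al$ vanish on it, and $\omega_\al$ is
exact and faithful on it.

\begin{lem}\label{l:small}
Let $A$ be artinian local. Let $D$ be \'etale of rank less than $s$ over
$\cL_\Delta$, let $Y$ be \'etale of any rank over $\cL_{\Delta'}$, and let
$\Omega$ be a finite $A$-module. Then each
$H^j_{\Delta'}(Y\otimes_{\cL_{\Delta'}}D\otimes_A\Omega)$ is small.
\end{lem}
\begin{proof}
Filtering $\Omega$, we reduce to $A=\Omega=k$. For $S\subseteq\Delta$, let
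$\mathcal C_S$ be the abelian category of finitely generated $\cL_S$-modules
with commuting semilinear actions of $\Sigma_S$ whose linearizations are
bijective. Its objects are projective by Lemma~\ref{l:nak}. For $S\ni\al$, let
$\mathcal S_S$ be the Serre subcategory generated by the products
$D_1\otimes D_2$, where $D_1\in\mathcal C_{S\setminus\{\al\}}$ and where
$D_2\in\mathcal C_S$ has rank less than $s$.

Fix $\be\in S\setminus\{\al\}$ and put $T=S\setminus\{\be\}$. It suffices to
show that $H^j_\be(N)\in\mathcal S_T$ for every \'etale module
$N\in\mathcal S_S$. Indeed, $H^j_\be(N)$ is again \'etale by
Proposition~\ref{p:fin}, so the spectral sequence of a double complex lets us
remove the variables in $\Delta'$ one at a time.

By a \emph{lattice} in $N\in\mathcal C_S$ we mean a finitely generated
spanning module $L$ over $\{v_\be\ge0\}$, on which $\Sigma_T$ acts with
bijective linearizations. One example is $N^+_\be$. The quotient $L/X_\be L$
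lies in $\mathcal C_T$. It has the same rank as $N$, as one sees by localizing
at the prime $(X_\be)$. Any two lattices are commensurable, so the condition
$L/X_\be L\in\mathcal S_T$ does not depend on $L$.

A lattice induces lattices in subobjects and quotients. So the objects
satisfying this condition form a Serre subcategory. It contains each
$D_1\otimes D_2$ as above, since the image of a product of lattices is a
lattice. Hence it contains $\mathcal S_S$. By the proof of
Proposition~\ref{p:fin}, $H^j_\be(N)$ is a subquotient of
$(X_\be^{-M}N^+_\be/N^+_\be)^2$ for large $M$. So it lies in $\mathcal S_T$.
\end{proof}

\section{Drinfeld's lemma with coefficients}

We prove Theorem~\ref{B} by splitting off one variable at a time. Fix $\al$
and put $B=\cO_\al$. Let $P$ be a univariate \'etale module with coefficients
in $E$, and let $Y$ be an \'etale module over $\cO_{\Delta'}$ with a left
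action of $E$. Define
\[
P\boxtimes_EY=P\otimes_{B\otimes_AE}(\cO_\Delta\otimes_{\cO_{\Delta'}}Y).
\]
As an $\cO_\Delta$-module, this is a summand of a finite sum of copies of
$\cO_\Delta\otimes Y$. It is an \'etale module for the diagonal actions. The
definition also makes sense when $Y$ has coefficients in an $A$-algebra. For
discrete coefficients, Lemma~\ref{l:bc} gives a quasi-isomorphism
\begin{equation}\label{e:kun}
C_\al(P)\otimes_EY\longrightarrow C_\al(P\boxtimes_EY),
\end{equation}
and likewise after twisting by $\DD(W_s)$.

\subsection{Splitting off one variable}

To carry extra structure through the induction, we fix a morphism
$u\colon D\to D\otimes_A\Omega$, where $\Omega$ is a finite $A$-module. For
free $\Omega$, this is a finite list of endomorphisms.

\begin{prop}\label{p:split}
Let $D$ be an \'etale module over $\cO_\Delta$, of rank less than $s$ over
$\cL_\Delta$. Put $Y=\omega_\al D$ and $u'=\omega_\al(u)$, and let $E$ be the
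algebra of endomorphisms of $Y$ commuting with $u'$. Let $P$ be the module of
$\cO_{\Delta'}$-linear maps $f\colon Y\to D$ which commute with
$\phi_{\Delta'}$ and $\Gamma_{\Delta'}$ and satisfy $uf=(f\otimes1)u'$. Then:
\begin{enumerate}
\item[(a)] $E$ is finite over $A$, and $P$ is a univariate \'etale module with
coefficients in $E$;
\item[(b)] the evaluation map $P\boxtimes_EY\to D$ is an isomorphism;
\item[(c)] $h^0_\al(P)=h^2_\al(P)=0$ and $\omega_\al(P)=E$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $N=\Hom_{\cO_{\Delta'}}(Y,D)$. Then $P$ is the kernel of a map
\begin{equation}\label{e:ker}
H^0_{\Delta'}(N)\to H^0_{\Delta'}(N\otimes_A(\Omega\oplus A^t)).
\end{equation}
Its components are $f\mapsto uf-(f\otimes1)u'$ and the maps $g-1$, where $g$
runs over representatives of the $t$ cosets of $(1+p^a\Z_p)^{\Delta'}$ in
$\Gamma_{\Delta'}$. The algebra $E$ has the same description, with $N$
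replaced by $\Hom_{\cO_{\Delta'}}(Y,Y)=\omega_\al N$. By
Proposition~\ref{p:fin}, $P$ is coherent and $E$ is finite. The inclusion
$P\subseteq N$ induces a map $\omega_\al P\to E$.

\emph{Step 1: $A$ is artinian local, with maximal ideal $\m$ and residue field
$k$.} As $\cO_{\Delta'}$ is finite \'etale over $\cL_{\Delta'}$, the module
$N$ is a summand of $\Hom_{\cL_{\Delta'}}(Y,D)$. So for every finite
$A$-module $Z$, all $H^j_{\Delta'}(N\otimes Z)$ are small by
Lemma~\ref{l:small}. Also $h^i_\al(N\otimes Z)=0$ for $i\ne1$. Both spectral
sequences of the double complex $C_\al C_{\Delta'}(N\otimes Z\otimes\DD(W_s))$
therefore degenerate, and
\[
\omega_\al H^0_{\Delta'}(N\otimes Z)=H^0_{\Delta'}(\omega_\al N\otimes Z).
\]
Thus $P$ is small, and applying the exact functor $\omega_\al$ to
\eqref{e:ker} proves (c).

For a finite left $E$-module $Z$, a presentation gives
$\omega_\al(P\otimes_EZ)=Z$. Since $\omega_\al$ is exact and faithful, $P$ is
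flat over $E$. Let $\overline E$ be the quotient of $E$ by its radical. The
ring $B/\m B$ is finite \'etale over $k(\!(X_\al)\!)$, hence is a product of
separable field extensions of $k$. So $B\otimes\overline E$ is semisimple, and
it is the quotient of the artinian ring $B\otimes E$ by its radical. Now
\[
\Tor_1^{B\otimes E}(P,B\otimes\overline E)=\Tor_1^E(P,\overline E)=0,
\]
so $P$ is projective over $B\otimes E$. This proves (a).

By (c) and \eqref{e:kun}, evaluation induces isomorphisms on all $h^i_\al$.
Let $k'$ be the fraction field of $\cL_{\Delta'}/\m$. By Lemma~\ref{l:bc}, the
same is true after base extension from $\cL_\Delta$ to $k'(\!(X_\al)\!)$. Both
modules are then small, the source being a quotient of a sum of copies of the
base change of $P$. So evaluation becomes an isomorphism over
$k'(\!(X_\al)\!)$. Hence the two ranks agree, and the zeroth Fitting ideal of
the cokernel is not contained in $\m\cL_\Delta$. By Lemma~\ref{l:nak} the
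cokernel vanishes, which proves (b).

\emph{Step 2: the general case.} Put $D_0=\cO_\Delta\otimes_{\cO_{\Delta'}}Y$,
equipped with $1\otimes u'$. For $D_1,D_2\in\{D,D_0\}$, let $\cH(D_1,D_2)$ be
the module of $\cO_\Delta$-linear maps compatible with $\phi_{\Delta'}$,
$\Gamma_{\Delta'}$, and the maps $u$ or $1\otimes u'$. It is a kernel as in
\eqref{e:ker}, so it is a coherent module over $B$.

For an ideal $\mathfrak b\supseteq I$, let $\cH_j$ be the corresponding module
formed from $D/\mathfrak b^j$. The complexes involved are perfect. So by
Artin--Rees,
\begin{equation}\label{e:AR}
(\cH/\mathfrak b^j\cH)_j\to(\cH_j)_j
\quad\text{is an isomorphism of pro-systems.}
\end{equation}
The same holds for $E$. We have $\cH(D_0,D)=P$. We also have
$\cH(D_0,D_0)=B\otimes_AE$. For discrete $A$ this is seen by expanding in
powers of $X_\al$, and the general case follows from \eqref{e:AR} with
$\mathfrak b=I$.

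Let $\mathfrak t\subseteq\cH(D,D)$ be the image of the composition map on
$\cH(D_0,D)\otimes_B\cH(D,D_0)$. It is a two-sided ideal and a coherent
submodule. Let $\m$ be a maximal ideal of $A$. By Step 1, $D/\m^j$ is a
summand of a sum of copies of $D_0/\m^j$, by maps in the $\cH_j$. Applying
\eqref{e:AR} with $\mathfrak b=\m$, we get $1\in\mathfrak t+\m\cH(D,D)$. As
this holds for all $\m$, Lemma~\ref{l:nak} gives $\mathfrak t=\cH(D,D)$.

So $D$ is a summand of some $D_0^r$, by maps in $\cH$. Hence $P$ is a summand
of $(B\otimes E)^r$, and $P\otimes_{B\otimes E}D_0\to D$ is an isomorphism.
This proves (a) and (b).

Finally, $C_\al(P\otimes\DD(W_s))$ is perfect over $E$ by
Proposition~\ref{p:fin}. By Artin--Rees and \eqref{e:AR}, the $\m$-adic
completion of $h^i_\al(P)$ is $\varprojlim_jh^i_\al(\cH_j(D_0,D))$. By Step 1,
(c) holds after completion at every $\m$. So it holds.
\end{proof}

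\subsection{Completion of the proof}

Write $\Delta=\{1,\dots,n\}$. We allow the integer $s$ in the definition of
$\omega_\al$ to depend on $\al$.

\begin{thm}\label{t:drin}
Let $D$ be an \'etale module over $\cO_\Delta$, and let
$u\colon D\to D\otimes_A\Omega$ be a morphism. Choose $s_1,\dots,s_n$ so that
Corollary~\ref{c:omega} applies at each step in the formation of
$V=\omega_n\cdots\omega_1D$. Let $u_V\colon V\to V\otimes\Omega$ be the
induced map. Then there are finite $A$-algebras $E_\al$ acting on $V$, and
univariate \'etale modules $P_\al$ with coefficients in $E_\al$, such that:
\begin{enumerate}
\item[(a)] the actions of the $E_\al$ commute with each other and with $u_V$;
\item[(b)] $h^0_\al(P_\al)=h^2_\al(P_\al)=0$ and $\omega_\al(P_\al)=E_\al$;
\item[(c)] there is an isomorphism
$D\simeq P_1\boxtimes_{E_1}(\cdots(P_n\boxtimes_{E_n}V))$ carrying $u$ to
$1\otimes u_V$;
\item[(d)] $\End(D)$ is the commutant of the $E_\al$ in $\End_A(V)$.
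\end{enumerate}
\end{thm}
\begin{proof}
The $A$-module $\End(D)$ is finite by Proposition~\ref{p:fin}, so we may
enlarge $u$ to include generators of it. Proposition~\ref{p:split} gives
$D=P_1\boxtimes_{E_1}\omega_1D$. Apply induction to $\omega_1D$, equipped with
$\omega_1(u)$ and with generators of $E_1$. This gives (a), (b) and (c).

By the choice of $u$, every endomorphism of $D$ has the form $1\otimes g$ with
$g$ in the commutant. Conversely, any such $g$ defines an endomorphism
$1\otimes g$ of $D$, which induces $g$ on $V$ by (b). This gives (d).
\end{proof}

We have already seen that any module of the form (c) is \'etale, so
Theorem~\ref{B} follows.

\section{Moduli}

We realize the moduli problem in $n$ variables as a closed substack of a stack
built from those in $n-1$ variables and in one variable.

\begin{lem}\label{l:univ}
Let $A$ be discrete and let $D$ be \'etale over $\cO_\Delta$. There are a
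finite $A$-module $\Omega_D$ and a morphism $u\colon D\to D\otimes\Omega_D$
with the following property. For every noetherian $A$-algebra $A'$, the map
$\ell\mapsto(1\otimes\ell)u$ is a bijection
$\Hom_A(\Omega_D,A')\to\End(D_{A'})$.
\end{lem}
\begin{proof}
For any \'etale module $N$, the map $C_\Delta(N)\otimes_AA'\to
C_\Delta(N_{A'})$ is a quasi-isomorphism. Indeed, write $N=P\boxtimes_EY$. By
\eqref{e:kun}, the two sides are computed by tensoring $C_{\Delta'}(Y)\otimes
A'$ and $C_{\Delta'}(Y_{A'})$ with the complex $C_\al(P)$ of flat $E$-modules.
So the claim follows by induction on $n$.

Take $N=\Hom_{\cO_\Delta}(D,D)$. By Proposition~\ref{p:fin}, the functor
$Z\mapsto H^0_\Delta(N\otimes_AZ)$ has the form $\Hom_A(\Omega,Z)$ for a
finite module $\Omega$. Let $\Omega_D$ be its module of
$\Gamma_\Delta$-coinvariants.
\end{proof}

\begin{thm}\label{t:stack}
There is a limit preserving noetherian formal algebraic stack
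$\cX_{\Delta,d}$, with reduced substack of finite type over $\F_p$, whose
points over noetherian coefficient rings are the \'etale modules of rank $d$
over $\cO_\Delta$.
\end{thm}
\begin{proof}
It suffices to identify the points over discrete noetherian rings. The class
of stacks with the stated properties is stable under products over $\Z_p$,
open and closed substacks, and $\mathrm{GL}_r$-torsors. On such a stack,
vector bundles and open or closed substacks may be specified on noetherian
points, since the stack is limit preserving. We use induction on $n$, starting
from Theorem~\ref{t:EG}.

Fix $\al$, and choose $s_\al$ so that Corollary~\ref{c:omega} applies to
modules $D$ of rank $d$. Let $d'$ be the rank of $\omega_\al D$. Let $\omega'$
be the composite of the $\omega_\be$ for $\be\in\Delta'$. Choose the $s_\be$
so that the corollary applies at each step of $\omega'$, both for modules of
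rank $d$ over $\cO_\Delta$ and for modules of rank $d'$ over $\cO_{\Delta'}$.
Let $d''$ be the rank of the univariate module $\omega'D$.

Let $\mathcal U\subseteq\cX_{\al,d''}$ be the locus of those $M$ such that, at
every field-valued point, $h^0_\al(M)=h^2_\al(M)=0$ and
$\End(M)\to\End(\omega_\al M)$ is injective. The first condition is open and
makes $\omega_\al M$ a vector bundle. The second says that
$\End_A(\omega_\al M)^\vee\to\Omega_M$ is surjective, so it is open too. It
follows that for $M\in\mathcal U(A)$, the algebra $\End(M_{A'})$ is cut out
inside $\End(\omega_\al M_{A'})$ by linear equations over $A$, independent of
$A'$.

Let $\mathcal Z$ be the stack of triples $(Y,M,\iota)$, with
$Y\in\cX_{\Delta',d'}$, $M\in\mathcal U$, and
$\iota\colon\omega_\al M\simeq\omega'Y$. It has the stated properties. If $D$
has rank $d$, then $\omega'D$ is small over every field by
Lemma~\ref{l:small}, so it lies in $\mathcal U$. Both $\omega_\al\omega'D$ and
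$\omega'\omega_\al D$ are $H^n$ of the full twisted Herr complex. We thus
obtain a functor $D\mapsto(\omega_\al D,\omega'D,\iota)$ to $\mathcal Z$. We
normalize the sign of $\iota$ so that it respects external products of
cochains; all identifications below are induced by such products.

We claim that this functor is a closed immersion on noetherian rings. Fix
$(Y,M,\iota)\in\mathcal Z(A)$ and put $V=\omega'Y$. Apply
Theorem~\ref{t:drin} to $Y$, with the morphism $u$ of Lemma~\ref{l:univ}. We
obtain modules $P_\be$ and an action of $E=\bigotimes_{\be\in\Delta'}E_\be$ on
$V$. Write $\Phi$ for the composite of the operations
$P_\be\boxtimes_{E_\be}(-)$. By the choice of $u$, for every $A'$ the algebra
$\End(Y_{A'})$ commutes with $E$ on $V_{A'}$, and $Y_{A'}=\Phi(V_{A'})$
equivariantly for this algebra. For a univariate \'etale module $M_1$ over
$A'$ with an action of $E$, repeated use of \eqref{e:kun} gives
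\begin{equation}\label{e:Phi}
\omega'\Phi(M_1)=M_1,\qquad h^i_\al\Phi(M_1)=\Phi(h^i_\al M_1).
\end{equation}
We show that the fiber over $(Y,M,\iota)_{A'}$ is a point if the action of $E$
on $V_{A'}=\omega_\al M_{A'}$ lifts to $M_{A'}$, and is empty otherwise. By
the description of $\End(M_{A'})$ above, this is a closed condition on
$\operatorname{Spec}A$, and a lift is unique.

If the action lifts, put $D=\Phi(M_{A'})$. By \eqref{e:Phi} and the Euler
characteristic formula of Lemma~\ref{l:euler}, it has rank $d$. By
\eqref{e:Phi} it lies in the fiber.

Conversely, let $D$ lie in the fiber. Proposition~\ref{p:split} over $A'$,
with $u=0$, gives $D=P\boxtimes_{E'}Y_{A'}$, where $E'=\End(Y_{A'})$. Since
$E'$ commutes with $E$, we get $D=\Phi(M_1)$ for $M_1=P\otimes_{E'}V_{A'}$. By
\eqref{e:Phi}, $M_1=\omega'D=M_{A'}$, and $\iota$ is the evident
identification $\omega_\al M_1=V_{A'}$. So the action lifts, and
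$D\simeq\Phi(M_{A'})$ in the fiber. Objects of the fiber have no nontrivial
automorphisms, by Theorem~\ref{t:drin}(d).

The closed subschemes so obtained define a closed substack of $\mathcal Z$,
which is the required $\cX_{\Delta,d}$.
\end{proof}

\section{Future directions}

Two questions are left open here.
\begin{itemize}
\item For $n>1$, does every \'etale module over a discrete coefficient ring
descend to a finitely generated subring? A positive answer would extend
Theorem~\ref{C} to all coefficient rings.
\item What are the dimension and the irreducible components of the reduced
substack of $\cX_{\Delta,d}$? For $n=1$ they are determined in \cite{EG}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bel} R.~Bellovin. Galois representations over pseudorigid spaces.
\emph{J. Th\'eor. Nombres Bordeaux}, 35, 2023.

\bibitem{BC} L.~Berger and P.~Colmez. Familles de repr\'esentations de de Rham
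et monodromie $p$-adique. \emph{Ast\'erisque}, 319:303--337, 2008.

\bibitem{CKZ} A.~Carter, K.~S. Kedlaya, and G.~Z\'abr\'adi. Drinfeld's lemma
for perfectoid spaces and overconvergence of multivariate
$(\phi,\Gamma)$-modules. arXiv:1808.03964.

\bibitem{CC} F.~Cherbonnier and P.~Colmez. Repr\'esentations $p$-adiques
surconvergentes. \emph{Invent. Math.}, 133:581--611, 1998.

\bibitem{Col} P.~Colmez. $(\phi,\Gamma)$-modules et repr\'esentations du
mirabolique de $\mathrm{GL}_2(\Q_p)$. \emph{Ast\'erisque}, 330:61--153, 2010.

\bibitem{EG} M.~Emerton and T.~Gee. \emph{Moduli stacks of \'etale
$(\phi,\Gamma)$-modules and the existence of crystalline lifts}. Annals of
Mathematics Studies 215, Princeton University Press, 2023.

\bibitem{Fon} J.-M. Fontaine. Repr\'esentations $p$-adiques des corps locaux.
I. In \emph{The Grothendieck Festschrift, Vol.~II}, pages 249--309.
Birkh\"auser, 1990.

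\bibitem{GL} O.~Gabber and F.~Loeser. Faisceaux pervers $\ell$-adiques sur un
tore. \emph{Duke Math. J.}, 83:501--606, 1996.

\bibitem{HRS} T.~Hemo, T.~Richarz, and J.~Scholbach. A categorical K\"unneth
formula for constructible Weil sheaves. arXiv:2012.02853.

\bibitem{Herr} L.~Herr. Sur la cohomologie galoisienne des corps $p$-adiques.
\emph{Bull. Soc. Math. France}, 126:563--600, 1998.

\bibitem{PZ} A.~Pal and G.~Z\'abr\'adi. Cohomology and overconvergence for
representations of powers of Galois groups. \emph{J. Inst. Math. Jussieu},
20:361--421, 2021.

\bibitem{Por} G.~Porat. Overconvergence of \'etale $(\phi,\Gamma)$-modules in
families. arXiv:2209.05050.

\bibitem{PV} L.~Poyeton and P.~Vanni. Multivariable $p$-adic Hodge theory for
products of Galois groups. arXiv:2502.12341.

\bibitem{Zab} G.~Z\'abr\'adi. Multivariable $(\phi,\Gamma)$-modules and
products of Galois groups. \emph{Math. Res. Lett.}, 25:687--721, 2018.

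\end{thebibliography}

\end{document}
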